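\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}

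\begin{document}

\title{Hilbert functions of spheres of $d$-regular ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of graded ideals parametrized by a sphere of dimension $2j$ has a Hilbert function of its own, given by the Chern characters of its homogeneous components. We characterize these functions for $d$-regular ideals of Krull dimension at most $r$, for all $j\geq 1$, $d\geq 2$ and $r\geq 1$. When $d>r$, we prove that they are complete invariants up to stable homotopy. This determines all homotopy groups of the stable space of $d$-regular ideals: the odd ones vanish, and the one in degree $2j$ is free of rank $d+r+j-1$. The main step is a degeneration which converts homotopies through arbitrary ideals into homotopies through $d$-regular ideals.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\CC[x_1,\dots,x_n]$ with $\deg x_i=1$. A graded ideal $I\subset S$ is \textit{$d$-regular} if its Castelnuovo--Mumford regularity is at most $d$. The proper graded ideals $I$ for which $S/I$ has a given Hilbert function $h$ form a projective scheme $\Hilb^h(n)$ \cite{HS}, and the $d$-regular ones form an open subset $\Hilb^h_d(n)$. In this paper we study the topology of these spaces.

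Macaulay \cite{Mac} determined when $\Hilb^h(n)$ is nonempty, and Murai \cite{Mu} determined when $\Hilb^h_d(n)$ is nonempty. Hartshorne's connectedness theorem \cite{Ha}, in the graded form proved in \cite{Pa,PS}, says that the Hilbert function is the only deformation invariant of a graded ideal. These are statements about $\pi_0$. Higher homotopy groups have been computed for two related kinds of spaces. Lawson \cite{La} computed them for the stable space of algebraic cycles in a projective space. Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} computed them for Hilbert schemes of points in infinitely many variables. Our aim is to find the analogues of the theorems of Murai and Hartshorne for all homotopy groups of spaces of $d$-regular ideals.

A \textit{$k$-sphere of $d$-regular ideals} is a continuous map $f:\Sph^k\to\Hilb^h_d(n)$. The Krull dimension of $S/f(p)$ does not depend on $p\in\Sph^k$, and we call it the \textit{Krull dimension} of $f$. For each $t$, the spaces $(S/f(p))_t$ form a vector bundle $R_t$ on $\Sph^k$. For $k=2j>0$, we define the \textit{Hilbert function} of $f$ by
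$$h_f(t)=\int_{\Sph^{2j}}\ch_j(R_t)\in\ZZ \qquad (t\geq 1).$$
The ordinary Hilbert function is $\ch_0(R_t)$. Our first result is the following.

\begin{theorem}\label{main1}
Fix integers $d\geq 2$, $r\geq 1$ and $j\geq 1$. For a function $H:\ZZ_{>0}\to\ZZ$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $H=h_f$ for a $2j$-sphere $f$ of $d$-regular ideals of Krull dimension at most $r$, in some number of variables;
\item[(ii)] there is a polynomial $p$ of degree less than $r+j$ such that $H(t)=p(t)$ for all $t\geq d$.
\end{itemize}
\end{theorem}

To ask whether $h_f$ determines $f$, we stabilize, as is done in \cite{La} and \cite{HJNTY}. For ideals $I\subset\CC[x]$ and $J\subset\CC[y]$ in disjoint sets of variables, let $I*J\subset\CC[x,y]$ be the ideal generated by $I$, $J$ and all products $x_iy_l$. It defines the disjoint union of the two projective schemes, and it is $d$-regular if $I$ and $J$ are. Choose a sequence $J_1,J_2,\dots$ of $d$-regular monomial ideals of Krull dimension at most $r$ in which each such ideal, in each number of variables, occurs infinitely often. Let $X_m$ be the connected component of $J_1*\cdots*J_m$ in the space of $d$-regular ideals. The \textit{stable space of $d$-regular ideals} $\HH_{d,r}$ is the mapping telescope of the maps $X_m\to X_{m+1}$, $I\mapsto I*J_{m+1}$. Our main result is the following.

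\begin{theorem}\label{main2}
Let $d>r\geq 1$.
\begin{itemize}
\item[(i)] $\pi_k(\HH_{d,r})$ is trivial for every odd $k$;
\item[(ii)] for every $j\geq1$, the map
$$\pi_{2j}(\HH_{d,r})\to\ZZ^{d+r+j-1},\qquad f\mapsto\big(h_f(1),\dots,h_f(d+r+j-1)\big),$$
is an isomorphism.
\end{itemize}
\end{theorem}

It follows that $H^*(\HH_{d,r};\QQ)$ is a polynomial ring on explicit tautological classes (Corollary \ref{coh}).

Generic initial ideals, which are the main tool for $\pi_0$, do not vary continuously in families. We work with square-zero extensions instead, using a degeneration modelled on those of \cite{HJNTY}. This is explained in \S 1. In \S 2 we classify spheres of graded modules, with no bound on the regularity. There we adapt Lawson's proof of his suspension theorem to modules, and start the induction from a theorem of Segal \cite{Se} and Walker \cite{Wa}.

The homotopies produced in \S 2 pass through ideals of very large regularity, and the main difficulty is to return to regularity $d$. This is done in \S 3. We express every family of $d$-regular ideals as an alternating sum of Veronese-like families, which remain $d$-regular when the original ideals are deformed arbitrarily. Theorems \ref{main1} and \ref{main2} are proved in \S 4.

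\section{Families of graded algebras}

In this section we set up a calculus of families. Fix $r\geq1$ and $d\in\{2,3,\dots,\infty\}$, where $d=\infty$ means that there is no bound on the regularity.

An \textit{algebra} is a standard graded $\CC$-algebra $R$, and $R_+$ is its graded maximal ideal. Recall that a finitely generated graded module $M$ satisfies $\reg(M)<d$ if and only if $H^i_\mm(M)_t=0$ for all $i$ and all $t\geq d-i$. This condition is unchanged by restriction of scalars along a finite homomorphism. We call an algebra $R$ \textit{admissible} if $\dim R\leq r$ and $\reg(R)<d$. For $R=S/I$, the second condition says that $I$ is $d$-regular. A module over an admissible algebra is \textit{admissible} if it is generated in degree $1$ and has regularity less than $d$.

If $R$, $R'$ and $M$ are admissible, then so are the module $R_+$, the fibre product $R\times R'=\CC\oplus R_+\oplus R'_+$, and the square-zero extension $R\ltimes M$. The fibre product corresponds to the operation $*$ on ideals.

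A \textit{variety} is a reduced quasi-projective scheme over $\CC$, with the classical topology. A \textit{family} of algebras, or of modules, over a variety $U$ is a finitely generated graded object over $\OO_U$ whose homogeneous components are vector bundles. The next definition follows the approach of Friedlander and Walker \cite{FW}.

\begin{definition}
Let $K$ be a finite connected simplicial complex. A \textit{family on $K$} is a family over a variety $U$ together with a continuous map $\varphi:K\to U$. \textit{Concordance}, written $\sim$, is the equivalence relation generated by isomorphisms of families, homotopies of $\varphi$, and the identification of $(U,R,g\circ\varphi)$ with $(U',g^*R,\varphi)$ for a morphism $g:U'\to U$. For algebras, all fibres are required to be admissible. A family is \textit{constant} if $U$ is a point.
\end{definition}

Any two families on $K$ can be placed over one variety by taking a product. A family over $U\times V$ with $V$ connected gives concordant families at any two points of $V$.

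A \textit{refinement} of $U$ is a variety $E\setminus Z$, where $E\to U$ is a vector bundle and $Z$ is Zariski closed of codimension greater than $\dim K$ in each fibre. We use the same word for iterates of this construction.

\begin{lemma}\label{lift}
If $U'$ is a refinement of $U$, then the map of homotopy classes $[K,U']\to[K,U]$ is bijective.
\end{lemma}

\begin{proof}
It suffices to move a map $\psi:K'\to E$ off $Z$ by an arbitrarily small homotopy, where $K'$ is $K$ or $K\times[0,1]$. By triangulation and simplicial approximation, we may assume that $\psi$ is semialgebraic. Choose semialgebraic sections $v_1,\dots,v_N$ which span the pullback of $E$ to $K'$. The set of $(p,\lambda)\in K'\times\CC^N$ with $\psi(p)+\sum\lambda_iv_i(p)\in Z$ has real dimension less than $2N$. Hence its projection to $\CC^N$ misses arbitrarily small $\lambda$.
\end{proof}

\begin{lemma}\label{present}
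Concordance classes of families of algebras on $K$ correspond bijectively to maps $K\to\Hilb^h_d(n)$, up to homotopy and the operation $I\mapsto I+(x_{n+1})$.
\end{lemma}

\begin{proof}
A map to $\Hilb^h_d(n)$ gives a family on $K$. Conversely, given a family $R$, choose a continuous surjection $\alpha:K\times\CC^n\to\varphi^*R_1$. It lifts $\varphi$ to the variety of surjections $\OO_U^n\to R_1$, which maps to $\Hilb^h_d(n)$. Two choices $\alpha$ and $\beta$ are joined by $(\alpha,s\beta)$ and $(s\alpha,\beta)$ with $0\leq s\leq1$, and a reordering of the variables is homotopic to the identity. Homotopies of $\varphi$ are treated in the same way over $K\times[0,1]$.
\end{proof}

In the rest of this section, $K=\Sph^k$ with $k\geq1$. Let $\Omega_d$ be the set of families of algebras on $\Sph^k$, where $R$ and $R'$ are identified if $R\times A\sim R'\times A'$ for some constant families $A$ and $A'$. It is a commutative monoid with $[R]+[R']=[R\times R']$.

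Let $h_R(t)$ be the class of $R_t$ in the reduced complex $K$-theory of $\Sph^k$. By Bott periodicity, this group is zero for odd $k$, and $\int\ch_j$ identifies it with $\ZZ$ for $k=2j$. The function $h_R$ depends only on $[R]$ and is additive.

\begin{lemma}\label{group}
$\Omega_d$ is a group.
\end{lemma}

\begin{proof}
Let $f:\Sph^k\to\Hilb^h_d(n)$ send the base point to the algebra $A$. Present a fibre product of two quotients of $S$ by $x_i\mapsto(x_i,x_i)$ and $y_i\mapsto(x_i,-x_i)$. Multiplying all $y_i$ by $\exp(\pi\sqrt{-1}\,\theta)$, with $0\leq\theta\leq1$, gives a homotopy from $A\times f$ to $f\times A$. During this homotopy, the base point runs through the algebras
$$\CC\oplus\big(A_+\otimes\CC[\epsilon]/(\epsilon^2-s)\big),\qquad x_i\mapsto x_i,\quad y_i\mapsto\epsilon x_i,$$
with $|s|=1$. These algebras are admissible for all $s\in\CC$, so this loop is contractible. Thus $A\times f=f\times A$ in $\pi_k$. The same holds for the inverse $\bar f$ of $f$ in $\pi_k$, and therefore
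$$f\times\bar f=(f\times A)(A\times\bar f)=(f\times A)(\bar f\times A)=1. \qedhere$$
\end{proof}

\begin{lemma}\label{telescope}
Let $d<\infty$. Every element of $\Omega_d$ is represented by a map $\Sph^k\to X_m$ for some $m$. If such a map represents $0$, then it is null-homotopic in $\HH_{d,r}$.
\end{lemma}

\begin{proof}
By \cite{BS}, a $d$-regular ideal is joined to its reverse lexicographic generic initial ideal by a path of $d$-regular ideals. So any sphere $f$ lies in the component of some $J_m$, and $J_1*\cdots*J_{m-1}*f$ lies in $X_m$.

Suppose that $f:\Sph^k\to X_m$ represents $0$, so that $f\times A$ is concordant to a constant family. We may take $A$ to be defined by a monomial ideal. For large $m'$, the factors of $J_{m+1}*\cdots*J_{m'}$ include this ideal and any prescribed number of copies of $(x)\subset\CC[x]$. By Lemma \ref{present}, $f$ is null-homotopic in $X_{m'}$.
\end{proof}

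For a family $M$ of admissible modules over a family $Y$ of algebras, set
$$\delta(Y,M)=[Y\ltimes M]-[Y]\in\Omega_d.$$

\begin{lemma}\label{delta}
The classes $\delta(Y,M)$ have the following properties.
\begin{itemize}
\item[(i)] $\delta(Y,Y_+)=[Y]$;
\item[(ii)] $\delta(Y',M)=\delta(Y,M)$ for every surjection $Y'\to Y$ of families;
\item[(iii)] $\delta(Y,-)$ is additive on short exact sequences of families of admissible modules.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B\to A$ be a homomorphism of families such that $A_1$ generates $A_+$ as a $B$-module. For $s\in\CC$, give $B\oplus A_+$ the product
$$(b,a)(b',a')=(bb',\ ba'+b'a+saa').$$
All these algebras are admissible. The values $s=1$ and $s=0$ give
\begin{equation}\label{collide}
B\times A\sim B\ltimes A_+.
\end{equation}
Statement (i) is the case $A=B=Y$. By (\ref{collide}), both $(Y'\ltimes M)\times Y$ and $Y'\times(Y\ltimes M)$ are concordant to $Y'\ltimes(Y_+\oplus M)$. This proves (ii).

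Similarly, both $(Y\ltimes M)\times(Y\ltimes M')$ and $(Y\ltimes(M\oplus M'))\times Y$ are concordant to $Y\ltimes(Y_+\oplus M\oplus M')$. Hence $\delta(Y,-)$ is additive on direct sums. Finally, for $M'\subset M$, the family $M'[s]+sM[s]$ over the $s$-line has fibres $M$ and $M'\oplus M/M'$. This proves (iii).
\end{proof}

Let $1\leq t<d$, and let $E$ be a vector bundle over $U$. Put $C_t=\CC[y]/(y^t)$ and $E^{(t)}=E\otimes C_t(-1)$, and put $E^{(0)}=0$. The class
$$\varepsilon_t(E)=\delta(C_t,E^{(t)})-\delta(C_t,E^{(t-1)})$$
has Hilbert function $[E]$ at $t$ and $0$ elsewhere. It vanishes if $E$ is trivial on $\Sph^k$, because $\varphi$ then lifts to the frame bundle of $E$.

\begin{lemma}\label{finite}
Let $d<\infty$, and let $B\to R$ be a surjection of families whose kernel $N$ lies in degrees less than $d$. Then $[B]-[R]=\sum_{t<d}\varepsilon_t(N_t)$.
\end{lemma}

\begin{proof}
The algebras $B/N_{\geq t}$ are admissible, so we may assume that $N=N_t$. Over $B\times C_t$, the module $N$ is a submodule of both $B_+$ and $N^{(t)}$. Their pushout $M$ fits into exact sequences
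$$0\to N^{(t)}\to M\to R_+\to0,\qquad 0\to B_+\to M\to N^{(t-1)}\to0.$$
Now apply Lemma \ref{delta}.
\end{proof}

We will also need the following consequence of the classical theorems.

\begin{lemma}\label{complement}
Let $d=\infty$. For every admissible algebra $B$, there is an admissible algebra $B'$ such that $B\times B'$ is concordant to a fibre product of polynomial rings.
\end{lemma}

\begin{proof}
Let $p_i(t)=\binom{t+i-1}{i-1}$. There are integers $m_i$ and $t_0\geq1$ with $\dim B_t=\sum_{i=1}^rm_ip_i(t)$ for $t\geq t_0$. Put $g(0)=1$ and $g(t)=N\sum_{i=1}^rp_i(t)-\dim B_t$ for $t\geq1$, where $N$ is large.

For $t\geq t_0$, the function $g$ agrees with the Hilbert function of a fibre product of polynomial rings, so it satisfies Macaulay's inequality $g(t+1)\leq g(t)^{\langle t\rangle}$. For $1\leq t<t_0$, the inequality holds because $g(t)$ and $g(t+1)$ grow linearly in $N$, while $m^{\langle t\rangle}/m\to\infty$ as $m\to\infty$. By \cite{Mac}, $g$ is the Hilbert function of an algebra $B'$. The claim follows since $\Hilb^h(n)$ is connected for all $h$ and $n$ \cite{Pa,PS}.
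\end{proof}

\section{Families of graded modules}

In this section we work without a bound on the regularity. Let $1\leq r\leq n$, and consider families of finitely generated $\ZZ$-graded $S$-modules of dimension at most $r$. Let $G_{n,r}$ be the Grothendieck group, under direct sum, of their concordance classes on $\Sph^k$, modulo constant families. As in the proof of Lemma \ref{delta}, the class $[M]\in G_{n,r}$ is additive on short exact sequences. We define $h_M(t)$ for $t\in\ZZ$ as we did for algebras.

\begin{lemma}\label{ci}
Let $M$ be a family of $S$-modules of dimension at most $r$. Over a refinement of the base, $M$ is a module over a family of complete intersections $Y=S/(F_1,\dots,F_{n-r})$ of dimension $r$.
\end{lemma}

\begin{proof}
Suppose that the annihilator of $M$ in $\OO_U\otimes S$ is generated in degrees at most $e_0$. Write its component of degree $e_0$ as a quotient of a vector bundle $W$. A point of $E=(W\otimes S_{e-e_0})^{n-r}$ gives forms $F_1,\dots,F_{n-r}$ of degree $e$ which annihilate $M$. The points at which they are not a regular sequence form a closed set $Z$.

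Fix a point of $U$, and suppose that $F_1,\dots,F_{i-1}$ is a regular sequence. A minimal prime $\pp$ of these forms has $\dim S/\pp\geq r+1\geq2$, so it does not contain the image of $W$. Hence the condition $F_i\in\pp$ has codimension at least $\dim(S/\pp)_{e-e_0}>e-e_0$. Thus $E\setminus Z$ is a refinement for large $e$.
\end{proof}

The next proposition is a version for modules of Lawson's suspension theorem \cite{La}. The hypersurface $y^e=f$ plays the role of the divisors in his moving argument.

\begin{proposition}\label{suspension}
The homomorphism $G_{n,r}\to G_{n+1,r+1}$ given by $M\mapsto M[x]$ is surjective.
\end{proposition}

\begin{proof}
Let $M$ be a family of modules over $S'=S[x]$ of dimension at most $r+1$. Take $Y$ of dimension $r+1$ as in Lemma \ref{ci}. For large $b$, the module $M$ is a quotient of $\bigoplus_{t\leq b}M_t\otimes Y(-t)$. Replacing $M$ by this module and by the kernel, we may assume that $\dim S'/\pp=r+1\geq2$ for every associated prime $\pp$ of every fibre of $M$.

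Consider the forms $f=x^e+g$ with $g\in(x_1,\dots,x_n)S'_{e-1}$. The condition $f\in\pp$ has codimension at least $\dim(S'/\pp)_e-1\geq e$. The condition that $f$ is a nonzerodivisor on a fibre of $M$ is open, since the Hilbert function of $M/fM$ is upper semicontinuous and takes finitely many values. So for every large $e$ we may assume, after a refinement, that $f$ is a nonzerodivisor on all fibres.

Put $N=M[y]/(y^e-f)$. If $w=\lambda x+\mu y$ does not divide $y^e-x^e$, then $N$ is finitely generated over $S[w]$. These $w$ form a connected variety, so the class of the $S[w]$-module $N$ in $G_{n+1,r+1}$ does not depend on $w$.

For $w=x$, this class is $\sum_{i=0}^{e-1}[M(-i)]$. For $w=y$, note that $y$ is a nonzerodivisor on the fibres of $N$. Hence $N[v]/(y-sv)$ is a family of $S[v]$-modules over the $s$-line. It joins $N$ to $(N/yN)[v]$. Thus $\sum_{i=0}^{e-1}[M(-i)]$ lies in the image for all large $e$. Subtracting two consecutive sums, we find that $[M(-e)]$ lies in the image. Since the image is stable under shifts, it contains $[M]$.
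\end{proof}

Next, we consider the case $r=1$. Let $\PP=\PP^{n-1}$. Let $Q_l(N)$ be the variety of quotients $\OO_\PP^N\to\FF$ such that $\FF$ has finite length $l$ and $\CC^N\to H^0(\FF)$ is surjective. We use the following theorem, in which $ku$ is the spectrum of connective complex $K$-theory (see also \cite{HeHo}).

\begin{lemma}[Segal \cite{Se}, Walker \cite{Wa}]\label{walker}
The homotopy-theoretic group completion of $\coprod_lQ_l(\infty)$ under direct sum is weakly equivalent to $\Omega^\infty(ku\wedge\PP_+)$.
\end{lemma}

Let $Q$ be the telescope of the spaces $Q_l(\infty)$ under addition of a fixed point of $\PP$. It is connected and simply connected. Indeed, the supports of the sheaves along a semialgebraic loop miss some hyperplane. On its complement, a point of $Q_l(N)$ is a quotient of $\CC^N$ with $n-1$ commuting operators. Scaling the operators to zero moves any point or loop into a Grassmannian.

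By the group completion theorem \cite{MS} and Whitehead's theorem, $Q$ is therefore weakly equivalent to the base component of $\Omega^\infty(ku\wedge\PP_+)$, and direct sum corresponds to addition. In particular, $\pi_k(Q)=0$ for odd $k$, and $\pi_{2j}(Q)$ is free of rank $\min\{j,n-1\}+1$.

If $K$ is a closed oriented $2j$-manifold and $\alpha\in[K,Q]$, set $p_\alpha(t)=\int_K\ch_jH^0(\FF(t))$ for $t\in\ZZ$. This is additive in $\alpha$, and the Koszul complex on $\PP$ shows that it is a polynomial in $t$. A family $M$ on $K$ of modules of dimension at most $1$ gives a class $\widetilde M\in[K,Q]$, by sheafifying and choosing generating sections as in Lemma \ref{present}.

\begin{lemma}\label{points}
The map $\alpha\mapsto p_\alpha$ is an isomorphism from $\pi_{2j}(Q)$ onto the group of integer-valued polynomials of degree at most $\min\{j,n-1\}$.
\end{lemma}

\begin{proof}
The two groups are free of the same rank, and the second is saturated in the group of all integer-valued polynomials. So it suffices to find, for each $0\leq a\leq\min\{j,n-1\}$, an element whose polynomial has leading term $t^a/a!$.

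Let $K=(\PP^1)^j$. Let $L_i$ be the pullback of $\OO(1)$ from the $i$-th factor, and let $\xi_i=c_1(L_i)$. By Lemma \ref{lift} and the count in Lemma \ref{ci}, for large $e$ we can choose forms $F_i\in\CC[x_1,\dots,x_{a+1}]_e\otimes L_i$, for $1\leq i\leq a$, which are a regular sequence at every point of $K$. Put
$$M=\CC[x_1,\dots,x_{a+1}]/(F_1,\dots,F_a)\otimes L_{a+1}\otimes\cdots\otimes L_j.$$
The Koszul complex gives
$$\sum_t\ch(M_t)z^t=(1-z)^{-a-1}\prod_{i\leq a}\big(1-(1-\xi_i)z^e\big)\prod_{i>a}(1+\xi_i).$$
Hence $p_{\widetilde M}(t)=\binom{t-ea+a}{a}$.

Let $\rho_i:K\to K$ replace the $i$-th coordinate by a base point. Since $Q$ is an infinite loop space, the stable splitting of a product of spheres shows that $\prod_i(1-\rho_i^*)\widetilde M$ is pulled back from the smash product $\Sph^{2j}$ of the factors. This class has the same polynomial as $\widetilde M$, because every nonempty composite of the $\rho_i$ has degree zero.
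\end{proof}

\begin{proposition}\label{modules}
An element of $G_{n,r}$ is determined by its Hilbert function. If $k=2j$, this function is eventually a polynomial of degree less than $r+j$.
\end{proposition}

\begin{proof}
We have $h_{M[x]}(t)=\sum_{i\leq t}h_M(i)$. So by Proposition \ref{suspension} we may assume that $r=1$. Then the second statement follows from Lemma \ref{points}.

Suppose that $h_M=h_{M'}$. Then $\widetilde M=\widetilde{M'}$ in $\pi_k(Q)$, by Lemma \ref{points} if $k$ is even and trivially if $k$ is odd. Thus the two families of sheaves become homotopic in some $Q_l(N)$ after adding constant sheaves. Applying $\FF\mapsto\bigoplus_{t\geq b}H^0(\FF(t))$, we get $[M_{\geq b}]=[M'_{\geq b}]$ for large $b$.

The class $[M/M_{\geq b}]$ is the sum of the classes of the bundles $M_t$ with $t<b$, each regarded as a module concentrated in degree $t$. The bundles $M_t$ and $M'_t$ become isomorphic on $\Sph^k$ after adding trivial bundles. Lifting $\varphi$ to the variety of isomorphisms shows that their classes agree. Hence $[M]=[M']$.
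\end{proof}

We now return to algebras.

\begin{proposition}\label{transfer}
There is a homomorphism $\delta:G_{n,r}\to\Omega_\infty$ which preserves Hilbert functions in positive degrees and satisfies $\delta[R]=[R]$ for every family $R$ of quotient algebras of $S$.
\end{proposition}

\begin{proof}
If $M$ is generated in degree $1$, put $\delta(M)=\delta(Y,M)$, where $Y$ is any family of quotients of $S$ of dimension at most $r$ which acts on $M$ over a refinement. Such a $Y$ exists by Lemma \ref{ci}. Two choices $Y$ and $Y'$ are defined over a common refinement. By Lemma \ref{ci} applied to $Y\oplus Y'$, they are quotients of a third choice. So Lemmas \ref{lift} and \ref{delta} show that $\delta(M)$ is well defined, invariant under homotopy and base change, and additive on exact sequences.

Next, let $M$ lie in positive degrees. Take $Y$ as in Lemma \ref{ci} and a surjection $F=\bigoplus_{t=1}^bM_t\otimes Y(-t)\to M$. The fibres of $Y$ have positive depth, so multiplication by all monomials of degree $t-1$ embeds $Y(-t)$, fibrewise, in a sum of copies of $Y(-1)$. Pushing out along $F\to M$, we embed $M$ in a family $N$ generated in degree $1$ such that $N/M$ is also a family. Put $\delta(M)=\delta(N)-\delta(N/M)$.

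If $M\subset N'$ is another such embedding, then the pushout of $N$ and $N'$ is an extension of $N'/M$ by $N$, and also of $N/M$ by $N'$. Hence $\delta(M)$ does not depend on the embedding. For an arbitrary $M$, put $\delta[M]=\delta(M_{\geq1})$. This is additive and kills constant families. Finally, $\delta[R]=\delta(R,R_+)=[R]$.
\end{proof}

Lemma \ref{points} and Propositions \ref{modules} and \ref{transfer} give

\begin{cor}\label{unbounded}
Let $[R]\in\Omega_\infty$.
\begin{itemize}
\item[(i)] If $h_R=0$, then $[R]=0$;
\item[(ii)] if $k=2j$, then $h_R$ is eventually a polynomial of degree less than $r+j$;
\item[(iii)] if $k=2j$ and $r=1$, then every integer-valued polynomial of degree at most $j$ occurs in \textup{(ii)}.
\end{itemize}
\end{cor}

\section{Lowering the regularity}

In this section we assume that $r<d<\infty$, and prove the following.

\begin{theorem}\label{inject}
The natural homomorphism $\Omega_d\to\Omega_\infty$ is injective.
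\end{theorem}

A high Veronese embedding of a projective scheme has small regularity, and deformation to the normal cone of a divisor relates it to the original embedding. For a family of schemes, however, this deformation need not be flat. We therefore perform it once and for all on $\PP=\PP^{n-1}$, regard its members as finite flat covers of $\PP$, and pull the family back to these covers.

\begin{construction}\label{covers}
Let $T$ be the fibre product over $\PP$ of $n$ copies of the $\PP^1$-bundle $\PP(\OO\oplus\OO(1))$. It is smooth of dimension $2n-1$. For $c\in\ZZ$ and $b\in\ZZ^n$, let $\OO(c;b)$ be the tensor product of $\OO_\PP(c)$ and the $b_i$-th powers of the relative tautological bundles. For $b\geq0$, its direct image on $\PP$ is $\bigoplus_{0\leq\beta\leq b}\OO_\PP(c+|\beta|)$. We have
\begin{equation}\label{vanish}
H^i(T,\OO(c;b))=0\quad\mbox{ if } i>0,\ c>-n \mbox{ and all } b_l\geq-1.
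\end{equation}
Let $\ee_1,\dots,\ee_n$ be the standard basis of $\ZZ^n$, and write $\ee_\tau=\sum_{i\in\tau}\ee_i$ and $\one=\ee_{[n]}$, where $[n]=\{1,\dots,n\}$. The coordinate $x_i$ is a section of $\OO(1;0)$. The coordinates on the $i$-th fibre are sections $u_i$ of $\OO(-1;\ee_i)$ and $w_i$ of $\OO(0;\ee_i)$.

For $s\in\CC^n$, define
$$Z_s=\{x_iu_i=s_iw_i\ \mbox{ for } i=1,\dots,n\}\subset T.$$
The $i$-th equation determines the point of the $i$-th fibre unless $x_i=s_i=0$. Hence $Z_s$ is a complete intersection of dimension $n-1$.

Let $\sigma$ and $\tau$ be disjoint subsets of $[n]$, and suppose that $s_i=0$ for $i\in\sigma\cup\tau$. Let $Z_s(\sigma,\tau)\subset Z_s$ be obtained by replacing the $i$-th equation by $u_i=0$ for $i\in\sigma$, and by $x_i=0$ for $i\in\tau$. It is a complete intersection of dimension $n-1$, except that it is empty for $\tau=[n]$. Put
$$W_s(\sigma,\tau)=\OO_{Z_s(\sigma,\tau)}\otimes\OO(|\tau|;-\ee_\tau).$$
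If $i\notin\sigma\cup\tau$ and $s_i=0$, multiplication by $u_i$ gives an exact sequence
\begin{equation}\label{ses}
0\to W_s(\sigma,\tau\cup\{i\})\to W_s(\sigma,\tau)\to W_s(\sigma\cup\{i\},\tau)\to0.
\end{equation}
For $\tau\neq[n]$ and $s=\one-\ee_\tau$, we abbreviate $Z^\tau=Z_s(\emptyset,\tau)$ and $W^\tau=W_s(\emptyset,\tau)$.

The bundle $\OO(1;\one)$ is very ample. Choose $n$ of its sections with no common zero on any $Z_s$ with $s\in\{0,1\}^n$. Let $V\subset\CC^n$ be the Zariski open set of all $s$ for which they have no common zero on $Z_s$. For $s\in V$, they define a finite morphism
$$\pi:Z_s\to\PP\quad\mbox{ with }\quad\pi^*\OO_\PP(1)=\OO(1;\one).$$
The subscheme $Z_0([n],\emptyset)$ is a section of $T\to\PP$ on which all $\OO(0;\ee_i)$ are trivial. After a linear change of the chosen sections, $\pi$ is the identity on it.
\end{construction}

Fix integers $e\geq d$ and $a\geq2(e+n)$. Put $L=\OO(1;a\one)$ and $D=\bigoplus_{t\geq0}H^0(T,L^t)$. In what follows, $W$ is one of the sheaves $W_s(\sigma,\tau)$ with $s\in V$, or one of the sheaves $\OO_{Z^\tau}$. Set
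$$\EE_t=\EE_t(W)=\pi_*(W\otimes L^t).$$
Since $W$ is Cohen--Macaulay of dimension $n-1$ or zero, $\EE_t$ is a vector bundle on $\PP$. For the same reason, the bundles $\EE_t(W_s(\sigma,\tau))$ form a vector bundle as $s$ varies.

\begin{lemma}\label{positive}
Let $t\geq1$.
\begin{itemize}
\item[(i)] $\EE_t$ is $(-t)$-regular;
\item[(ii)] if $W$ is $\OO_{Z^\tau}$ or $W^\tau$, then $\EE_t$ is $(-t-e)$-regular;
\item[(iii)] the algebra $D$ and the $D$-module $\bigoplus_{t\geq1}H^0(\EE_t)$ are generated in degree $1$. If $W$ is $W_s(\sigma,\emptyset)$ or $\OO_{Z^\tau}$, this module is a quotient of $D_+$.
\end{itemize}
\end{lemma}

\begin{proof}
First, let $W=W_s(\sigma,\tau)$. The terms of its Koszul resolution on $T$ are sums of bundles $\OO(c;-\ee_\nu)$ with $c\geq0$ and $\nu\subset[n]$. For $1\leq i\leq n-1$, we have
$$H^i(\PP,\EE_t(-t-i))=H^i\big(T,\,W\otimes\OO(-i;((a-1)t-i)\one)\big).$$
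This vanishes by (\ref{vanish}), since $(a-1)t\geq i$. Thus (i) holds for $W$.

The same resolution shows that the sections of $\OO(|\tau|;-\ee_\tau)\otimes L^t$ map onto $H^0(\EE_t)$. The space $D_t$ has a basis consisting of the monomials $x^\alpha u^\beta w^{at\one-\beta}$ with $0\leq\beta\leq at\one$ and $|\alpha|=t+|\beta|$. Multiplication by $\prod_{i\in\tau}u_i$ identifies the above sections with the span of the monomials with $\beta\geq\ee_\tau$. Such a $\beta$ is a sum of $t$ vectors between $0$ and $a\one$, the first of which is at least $\ee_\tau$. Splitting $\alpha$ accordingly proves (iii) for $D$ and $W$.

Next, consider $Z^\tau$. It is a $(\PP^1)^{|\tau|}$-bundle over the linear space $\Lambda=\{x_i=0 \mbox{ for } i\in\tau\}$. For $i\notin\tau$, the section $u_i$ has no zero on $Z^\tau$, so $\OO(0;\ee_i)\cong\OO(1;0)$ there. Hence, if $b_i\geq-1$ for $i\in\tau$, the restriction of $\OO(c;b)$ to $Z^\tau$ has no higher direct images on $\Lambda$, and its direct image is
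$$\bigoplus_{\beta}\OO_\Lambda\Big(c+\sum_{i\notin\tau}b_i+|\beta|\Big),$$
where $\beta\in\ZZ^\tau$ runs over $0\leq\beta_i\leq b_i$. For (ii) we must twist $W$ by $\OO(-e-i;m\one)$, where $m=(a-1)t-e-i$ and $1\leq i\leq n-1$. We have $m\geq e+i$ and $\tau\neq[n]$. So all the summands have nonnegative degree, and (ii) follows. This also gives (i) for $\OO_{Z^\tau}$. Finally, the same formula shows that the monomials of $D_t$ with $\beta_i=at$ for $i\notin\tau$ span $H^0(Z^\tau,L^t)$.
\end{proof}

\begin{definition}
Let $R=S/I$ with $\dim R\leq r$. Let $X\subset\PP$ be the scheme defined by $I$, with ideal sheaf $\II$. Define a graded $D$-module $\Phi(W)$, in positive degrees, by
$$\Phi(W)_t=\begin{cases}H^0(\EE_t)&\mbox{ if } 1\leq t<d,\\ H^0(\EE_t\otimes\OO_X)&\mbox{ if } t\geq d.\end{cases}$$
If $W=\OO_Z$ is a structure sheaf, let $\Phi(Z)$ be the ring $\CC\oplus\Phi(\OO_Z)$.
\end{definition}

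\begin{lemma}\label{phi}
Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] $I$ is $d$-regular;
\item[(b)] $I$ is $e$-regular, and $W$ is $\OO_{Z^\tau}$ or $W^\tau$.
\end{itemize}
Then $\Phi(W)$ is generated in degree $1$, has dimension at most $r$, and has regularity less than $d$. These modules form a family as $I$ and $s$ vary. In case \textup{(a)}, $\Phi$ carries \textup{(\ref{ses})} to an exact sequence.
\end{lemma}

\begin{proof}
The tensor product of an $m$-regular sheaf and an $m'$-regular vector bundle on $\PP$ is $(m+m')$-regular \cite[Proposition 1.8.9]{Laz}. So in both cases Lemma \ref{positive} shows that $\II\otimes\EE_t$ is $(d-t)$-regular. Thus, for $i\geq1$ and $t\geq1$, we have $H^i(\EE_t)=0$, and
\begin{equation}\label{ideal}
H^i(\II\otimes\EE_t)=0\quad\mbox{ if } t\geq d-i.
\end{equation}
For $t\geq d$, it follows that $\EE_t\otimes\OO_X$ has no higher cohomology and that $\Phi(W)_t$ is a quotient of $H^0(\EE_t)$. By Lemma \ref{positive} (iii) and cohomology and base change, this gives the statements on generators, families and exactness.

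The sheaf on $T=\mathrm{Proj}\,D$ associated with $\Phi(W)$ is $W\otimes\pi^*\OO_X$. Its support has dimension at most $r-1$, so $\dim\Phi(W)\leq r$. By (\ref{ideal}), the map $\Phi(W)_t\to H^0(\EE_t\otimes\OO_X)$ is bijective for $t\geq d$ and surjective for $t=d-1$. This is the required vanishing of $H^0_\mm$ and $H^1_\mm$.

Now let $2\leq i\leq r$ and $t\geq d-i$. Since $d>r$, we have $t\geq1$. The group $H^i_\mm(\Phi(W))_t=H^{i-1}(\EE_t\otimes\OO_X)$ lies in an exact sequence between $H^{i-1}(\EE_t)$ and $H^i(\II\otimes\EE_t)$. Both vanish, so $\reg(\Phi(W))<d$.
\end{proof}

The next identity is the key to Theorem \ref{inject}. By case (b) of Lemma \ref{phi}, its right-hand side makes sense in $\Omega_d$ even when $I$ is only $e$-regular.

\begin{proposition}\label{identity}
Let $R=S/I$ be a family of admissible algebras on $\Sph^k$. Then, in $\Omega_d$,
\begin{equation}\label{key}
[S/I_{\geq d}]=\sum_{\tau\subsetneq[n]}(-1)^{|\tau|}\,\delta\big(\Phi(Z^\tau),\Phi(W^\tau)\big).
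\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{positive} and \ref{phi}, $\Phi(Z_s)$ is a family of admissible quotient algebras of $D$, and $\Phi(W_s(\sigma,\tau))$ is a family of admissible modules over it. Put
$$\omega(\sigma,\tau)=\delta\big(\Phi(Z_s),\Phi(W_s(\sigma,\tau))\big).$$
This class does not depend on $s$, because the permitted values of $s$ form a nonempty Zariski open subset of a linear space. The sequence (\ref{ses}) at $s=0$ and Lemma \ref{delta} (iii) give
$$\omega(\sigma\cup\{i\},\tau)=\omega(\sigma,\tau)-\omega(\sigma,\tau\cup\{i\}).$$
Applying this for $i=1,\dots,n$, we get
$$\omega([n],\emptyset)=\sum_{\tau\subset[n]}(-1)^{|\tau|}\omega(\emptyset,\tau).$$

We have $\omega(\emptyset,[n])=0$. For $\tau\neq[n]$, Lemma \ref{delta} (ii) gives $\omega(\emptyset,\tau)=\delta(\Phi(Z^\tau),\Phi(W^\tau))$. On the section $Z=Z_0([n],\emptyset)$ we have $\EE_t=\OO_\PP(t)$. Since $I$ is $d$-regular, this gives $\Phi(Z)=S/I_{\geq d}$. Hence $\omega([n],\emptyset)=[S/I_{\geq d}]$ by Lemma \ref{delta} (i) and (ii).
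\end{proof}

\begin{proof}[Proof of Theorem \ref{inject}]
Suppose that $[R]\in\Omega_d$ maps to $0$. Then there is a constant algebra $B$ such that $R\times B$ is concordant to a constant family, with no bound on the regularity. By Lemma \ref{complement}, we may take $B$ to be a fibre product of polynomial rings, whose ideal is $2$-regular. Replace $R$ by $R\times B$. By Lemma \ref{present}, we may then assume that $R=S/I$ is given by a map $\Sph^k\to\Hilb^h_d(n)$ which is null-homotopic in $\Hilb^h(n)$.

Choose $e\geq d$ such that all ideals in $\Hilb^h(n)$ are $e$-regular. By case (b) of Lemma \ref{phi}, both $\Phi(Z^\tau)$ and $\Phi(Z^\tau)\ltimes\Phi(W^\tau)$ are families of admissible algebras over the whole of $\Hilb^h(n)$. Therefore every term on the right of (\ref{key}) is zero, and $[S/I_{\geq d}]=0$. The bundles $I_t$ also extend over $\Hilb^h(n)$, so they are trivial on $\Sph^k$. Hence Lemma \ref{finite} gives $[R]=[S/I_{\geq d}]=0$.
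\end{proof}

\section{The Hilbert function of a sphere of $d$-regular ideals}

In this section we prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main1}]
((i) $\Rightarrow$ (ii)) Since the ideals are $d$-regular, the Koszul complex
$$0\to R_t\otimes\textstyle\bigwedge^nS_1\to\cdots\to R_{t+n-1}\otimes S_1\to R_{t+n}\to0$$
is an exact complex of vector bundles for $t\geq d$. Hence $h_f$ agrees with a polynomial on $t\geq d$. Its degree is less than $r+j$ by Corollary \ref{unbounded} (ii).

((ii) $\Rightarrow$ (i)) By Lemma \ref{group}, the functions satisfying (i) form a group. Let $E$ be the tautological bundle of a Grassmannian, and map $\Sph^{2j}$ to the Grassmannian so that $\int\ch_j(E)=1$. The classes $\varepsilon_t(E)$ show that our group contains all functions supported in $\{1,\dots,d-1\}$. It remains to realize the polynomial $p$.

First, let $r=1$, so that $d>r$. By Corollary \ref{unbounded} (iii), there is a sphere of ideals $I$ of Krull dimension at most $1$ whose Hilbert function is eventually $p$. These ideals are $e$-regular for some $e\geq d$. By case (b) of Lemma \ref{phi}, the right-hand side of (\ref{key}) defines an element of $\Omega_d$. Its Hilbert function in degrees at least $e$ does not change if $d$ is replaced by $e$ in the definition of $\Phi$. So Proposition \ref{identity}, applied with $e$ in place of $d$, shows that this function is eventually $p$. By the first part of the proof, it equals $p$ for all $t\geq d$.

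For general $r$, note that $R\mapsto R[x]$ preserves the regularity, raises the dimension by one, and replaces $h_R$ by its sequence of partial sums. So we obtain polynomials with leading term $t^i/i!$ for all $0\leq i<r+j$. They generate the group of integer-valued polynomials of degree less than $r+j$.
\end{proof}

\begin{exam}
Let $n=r+1$. A pencil of forms of degree $d$ gives a $2$-sphere $f$ of principal ideals, with $I_t=\OO_{\PP^1}(-1)\otimes S_{t-d}$. Hence $h_f(t)=\binom{t-d+r}{r}$ for $t\geq d$. This polynomial has degree $r$, the largest degree permitted for $j=1$. The ordinary Hilbert polynomial has degree $r-1$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{main2}]
The maps $X_m\to X_{m+1}$ change each $R_t$ by a trivial bundle. Hence $f\mapsto h_f$ is a homomorphism on $\pi_k(\HH_{d,r})=\varinjlim\pi_k(X_m)$.

Suppose that $h_f=0$, which is automatic when $k$ is odd. Then $f$ represents $0$ in $\Omega_\infty$ by Corollary \ref{unbounded} (i), and hence in $\Omega_d$ by Theorem \ref{inject}. By Lemma \ref{telescope}, $f$ is null-homotopic in $\HH_{d,r}$. This proves (i), and shows that $f\mapsto h_f$ is injective on $\pi_{2j}$.

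By Lemma \ref{telescope}, the image consists of all functions satisfying condition (ii) of Theorem \ref{main1}. Such a function is determined by its first $d+r+j-1$ values, and these may be any integers. This proves (ii).
\end{proof}

\begin{cor}\label{coh}
Let $d>r\geq1$. Then $H^*(\HH_{d,r};\QQ)$ is the polynomial ring on the classes $\ch_j(R_t)$ with $j\geq1$ and $1\leq t\leq d+r+j-1$.
\end{cor}

\begin{proof}
These classes define a map $\HH_{d,r}\to\prod_{j\geq1}K(\QQ,2j)^{d+r+j-1}$. By Theorem \ref{main2}, the source is simply connected and the map is an isomorphism on rational homotopy groups. Hence it is an isomorphism on rational cohomology.
\end{proof}

\begin{rem}
Unlike the theorems of Macaulay and Murai, our results allow the number of variables to grow, and we give no range in which the maps $X_m\to\HH_{d,r}$ are isomorphisms on homotopy groups. The assumption $d>r$ of Theorem \ref{main2} is used only at the end of the proof of Lemma \ref{phi}. We do not know whether Theorem \ref{main2} holds for $2\leq d\leq r$. In that range, Theorem \ref{main1} shows that the map in Theorem \ref{main2} (ii) is still surjective.
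\end{rem}

\end{document}
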